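\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Bounding negative curves on Shimura surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the self-intersection of every non-modular curve on two families of Shimura surfaces of squarefree level: products of Shimura curves over $\Q$, and Hilbert and quaternionic modular surfaces over real quadratic fields of prime discriminant. The bound is
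\[ C^2 \geq -\kappa\,(L\cdot C)^2/L^2, \]
where $L$ is the natural polarisation and $\kappa$ depends only on one auxiliary prime. On $X_0(M)\times X_0(N)$ the constant is absolute, and the bound is optimal up to its value.

We deduce a description of the nef cones of these surfaces up to a dilation by $\sqrt{\kappa+1}$. We also show that the nef threshold of the diagonal of $X_0(p)$ is $g^{1/2+o(1)}$, where $g$ is the genus.
\end{abstract}

\maketitle

\section{Introduction}

The curves of negative self-intersection on a projective surface govern its nef cone, and with it the height inequalities that its algebraic points satisfy. They are difficult to control. Even the following classical statement is not known for the surfaces that we study.

\begin{conj}[Bounded negativity]\label{conj:bn}
On a smooth complex projective surface, the self-intersection numbers of irreducible curves are bounded below.
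\end{conj}

Shimura surfaces are a natural test case, since they often carry infinitely many modular curves and their Picard numbers are unbounded. Bauer, Harbourne, Knutsen, K\"uronya, M\"uller-Stach, Roulleau and Szemberg proved that a compact quaternionic surface contains only finitely many negative modular curves \cite{BHK}. M\"oller and Toledo \cite{MT} and Koziarz and Maubon \cite{KM} extended this to other Shimura surfaces. These results say nothing about the remaining curves. For those, the available estimates come from adjunction and from the Bogomolov--Miyaoka--Yau inequality, and they do not improve as the level grows.

A related problem goes back to Vojta's proof of the Mordell conjecture \cite{Vojta}. Let $X$ be a curve of genus $g\geq 2$. Write $F_1$, $F_2$ and $\Delta$ for the two fibre classes and the diagonal of $X\times X$, and put
\[ \tau(X)=\inf\{a\in\R : a(F_1+F_2)-\Delta \text{ is nef}\}. \]
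A nef class has non-negative square, so $\tau(X)\geq 1+\sqrt g$. For very general curves this is the correct order of magnitude \cite{Kouv}. The proof is by specialisation and gives no information about modular curves. We review the known bounds in Section~\ref{sec:overview}.

In this paper we bound the negativity of all non-modular curves, uniformly in the level, on the following complex surfaces $S$.
\begin{enumerate}[label=(\Roman*)]
\item Products $X_0^{D_1}(N_1)\times X_0^{D_2}(N_2)$ of Shimura curves over $\Q$, with each $D_iN_i$ squarefree. The case $D_i=1$ is the classical curve $X_0(N_i)$. Here $L$ denotes any class $a_1F_1+a_2F_2$ with $a_1,a_2>0$, and a prime $\ell$ is \emph{admissible} if $\ell\nmid D_1N_1D_2N_2$.
\item The surfaces attached to an Eichler order of squarefree reduced discriminant $\mathfrak n$ in a totally indefinite quaternion algebra over a real quadratic field $F$ of prime discriminant. The matrix algebra is allowed, and then we take the Baily--Borel compactification. Here $L$ is the class of modular forms of parallel weight $2$, and $\ell$ is \emph{admissible} if it splits in $F$ and is prime to $\mathfrak n$.
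\end{enumerate}
Both kinds of surface are uniformised by $\HH\times\HH$, where $\HH$ is the upper half-plane. We call an irreducible curve \emph{modular} if it is the closure of the image of a fibre of $\HH\times\HH$, or of the graph of an element of $\PSL_2(\R)$. In type (I) these are the fibres and the Hecke correspondences. On a Hilbert modular surface they are the Hirzebruch--Zagier curves.

\begin{theorem}\label{thm:main}
Let $S$ be of type \textup{(I)} or \textup{(II)} and let $\ell$ be an admissible prime. Every irreducible curve $C\subset S$ that is not modular satisfies
\begin{equation}\label{eq:main}
C^2\geq-\kappa\,\frac{(L\cdot C)^2}{L^2}
\end{equation}
with $\kappa=(\ell+1)^4/(2\ell+1)$. If $S=X_0(N_1)\times X_0(N_2)$ with $N_1$ and $N_2$ squarefree, then \eqref{eq:main} also holds with an absolute constant $\kappa$.
\end{theorem}

For $\ell=2$ the constant is $81/5$. No constant smaller than $1$ can work for all large levels (see Section~\ref{sec:example}).

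A nef class has non-negative square and meets every modular curve non-negatively. Our second result is a converse, up to a factor that does not depend on the Picard number.

\begin{theorem}\label{thm:nef}
Let $S$ and $\kappa$ be as in Theorem~\ref{thm:main}. Let $D=L+D_0$ be a real divisor class with $D_0\cdot L=0$. Suppose that $D^2\geq 0$ and that $D\cdot C\geq 0$ for every modular curve $C$. Then $L+D_0/\sqrt{\kappa+1}$ is nef.
\end{theorem}

Intersections with modular curves can be computed, and this solves Vojta's problem for $X_0(p)$ up to a logarithm.

\begin{theorem}\label{thm:tau}
There is an absolute constant $c$ such that, for every prime $p$ for which $X_0(p)$ has genus $g\geq 2$,
\[ 1+\sqrt g\leq\tau(X_0(p))\leq c\,\sqrt g\,\log g. \]
\end{theorem}

We do not prove Conjecture~\ref{conj:bn} for these surfaces. The inequality \eqref{eq:main} still allows a sequence of curves whose self-intersections tend to $-\infty$ as their degrees grow.

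The proof of Theorem~\ref{thm:main} has three ingredients:
\begin{itemize}
\item an identity between Hecke operators on divisor classes,
\item a count of how often a curve occurs in its own Hecke translates,
\item the Hodge index theorem.
\end{itemize}
An admissible prime gives two Hecke correspondences on $S$. We show in Section~\ref{sec:agree} that their difference kills every divisor class, so their product acts as a square. In Section~\ref{sec:stab} we show that a non-modular curve has only finitely many $\ell$-adic symmetries, which limits its multiplicity in its translates. In Section~\ref{sec:ineq} we combine two translates into an effective divisor that does not contain $C$, and intersect it with $C$.

Comparing a curve with its Hecke translates, and using monodromy to recognise the modular ones, is an idea of Edixhoven from his work on the Andr\'e--Oort conjecture \cite{Edix1,Edix2}. Clozel and Ullmo used related arguments to characterise modular correspondences \cite{CU}. The new point here is to combine this idea with the numerical equality of the two Hecke operators.

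\section{The surfaces and their Hecke correspondences}\label{sec:surfaces}

In this section we fix notation and describe the action of Hecke correspondences on divisor classes.

\subsection{The surfaces}

In type (I), let $B_i$ be the indefinite quaternion algebra over $\Q$ of discriminant $D_i$, and let $G=PB_1^\times\times PB_2^\times$. In type (II), let $B$ be the given algebra over $F$, and let $G=\mathrm{Res}_{F/\Q}PB^\times$. Let $K\subset G(\A_f)$ be the image of the units of the completed Eichler orders. The identity component of $G(\R)$ is $\PSL_2(\R)^2$, and we write $G(\Q)^+$ for its intersection with $G(\Q)$. Put
\[ \Lambda=G(\Q)^+\cap K,\qquad S^\circ=\Lambda\backslash\HH^2. \]
Then $S$ is the Baily--Borel compactification of $S^\circ$. It is a normal projective surface on which $L$ is ample.

The narrow class numbers of $\Q$ and $F$ are odd. Hence strong approximation gives
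\begin{equation}\label{eq:approx}
G(\A_f)=G(\Q)^+K.
\end{equation}

\subsection{Intersection numbers}

In type (II) the surface $S$ may be singular, and we use Mumford's intersection pairing on Weil divisors \cite{Mumford,Sakai}. Let $N^1(S)$ be the space of real Weil divisors modulo numerical equivalence. We need three standard properties. Effective divisors without a common component meet non-negatively. The projection formula holds for finite surjective maps of normal surfaces. Finally, the Hodge index theorem gives
\begin{equation}\label{eq:hodge}
D^2\leq\frac{(L\cdot D)^2}{L^2}\qquad\text{for all } D\in N^1(S).
\end{equation}

In type (I) we write $D^\flat$ for the component of $D$ orthogonal to $F_1$ and $F_2$, and we put $\|D^\flat\|^2=-(D^\flat)^2$. This is a Euclidean norm. If $C$ has bidegree $(d_1,d_2)$ with $d_1,d_2>0$, then
\[ \|C^\flat\|^2=2d_1d_2-C^2, \]
and the minimum of $(L\cdot C)^2/L^2$ over the permitted classes $L$ is $2d_1d_2$. Thus \eqref{eq:main} holds for all these $L$ if and only if
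\begin{equation}\label{eq:flat}
\|C^\flat\|^2\leq 2(\kappa+1)d_1d_2.
\end{equation}

\subsection{Hecke correspondences}\label{sec:hecke}

Let $\ell$ be admissible and put $q=\ell+1$. The group $G(\Q_\ell)=\PGL_2(\Q_\ell)^2$ acts on the product of two $q$-regular trees. Let $\mathcal V$ be the set of pairs of vertices, and let $o=(o_1,o_2)$ be the pair fixed by $K_\ell$. Let $\widetilde\Lambda$ consist of the elements of $G(\Q)^+$ that lie in $K$ at all primes other than $\ell$. By \eqref{eq:approx}, this group acts transitively on $\mathcal V$, and the stabiliser of $o$ is $\Lambda$. For each $v\in\mathcal V$ choose $\gamma_v\in\widetilde\Lambda$ with $\gamma_v v=o$.

For $m,n\geq 0$, let $\mathcal V_{m,n}$ be the set of $(v_1,v_2)$ with $d(o_1,v_1)=m$ and $d(o_2,v_2)=n$. The Hecke correspondence $T_{m,n}$ is given by
\[ \Lambda z\longmapsto\sum_{v\in\mathcal V_{m,n}}\Lambda\gamma_v z. \]
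It extends to a finite correspondence on $S$ and is equal to its transpose. It therefore takes effective divisors to effective divisors and induces a self-adjoint operator on $N^1(S)$. Counting paths in the trees gives
\begin{equation}\label{eq:relations}
T_{m,n}=T_{m,0}T_{0,n},\qquad T_{2,0}=T_{1,0}^2-q,\qquad T_{0,2}=T_{0,1}^2-q.
\end{equation}
We also have $T_{1,0}L=T_{0,1}L=qL$. In type (I) this holds for each fibre class. In type (II) it holds because the two pullbacks of $L$ to the correspondence agree.

\subsection{The two operators agree on divisor classes}\label{sec:agree}

The following proposition is a consequence of known results on algebraic classes. It is the only reason for our assumption that the level is squarefree.

\begin{prop}\label{prop:agree}
The correspondences $T_{1,0}$ and $T_{0,1}$ induce the same operator $T$ on $N^1(S)$.
\end{prop}

\begin{proof}
Suppose first that $S$ is of type (I), and let $J_1$ and $J_2$ be the Jacobians of the factors. Then
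\[ N^1(S)=\R F_1\oplus\R F_2\oplus\bigl(\Hom(J_1,J_2)\otimes\R\bigr). \]
Both operators multiply the fibre classes by $q$. They send a homomorphism $t$ to $t\circ T_\ell$ and $T_\ell\circ t$ respectively, where $T_\ell$ is the usual Hecke operator.

Each $J_i$ is isogenous over $\Q$ to a factor of $J_0(D_iN_i)$, so it is semistable at every prime \cite{DR}. Ribet proved that the endomorphisms of a semistable abelian variety are defined over an extension that is unramified at all finite places \cite{Ribet}. Applying this to $J_1\times J_2$, we see that $t$ is defined over $\Q$. Its reduction modulo $\ell$ therefore commutes with Frobenius and Verschiebung. By the Eichler--Shimura relation it commutes with $T_\ell$. Reduction is injective on homomorphisms, so $t\circ T_\ell=T_\ell\circ t$.

Now suppose that $S$ is of type (II). Let $\sigma$ generate $\mathrm{Gal}(F/\Q)$ and write $\ell\mathcal O_F=\mathfrak l\,\mathfrak l^\sigma$. The cycle class map embeds $N^1(S)$, compatibly with Hecke operators, in the interior cohomology of $S^\circ$ in degree $2$. We use the standard description of this cohomology \cite{Langlands,BL,HLR}. It is the sum of the span of the two invariant $(1,1)$-forms and of spaces $H^2(\pi)$. Here $\pi$ runs over cuspidal representations of $\mathrm{GL}_2(\A_F)$ of parallel weight $2$, with trivial central character and conductor dividing $\mathfrak n$. Our two operators act on the invariant forms by $q$, and on $H^2(\pi)$ by the Hecke eigenvalues of $\pi$ at $\mathfrak l$ and $\mathfrak l^\sigma$. On an open subgroup of the Galois group, the semisimplification of the \'etale realisation of $H^2(\pi)(1)$ is a multiple of $\Hom(\rho_\pi,\rho_{\pi^\sigma})$, where $\rho_\pi$ is the Galois representation attached to $\pi$.

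We claim that $\pi\otimes\chi$ cannot have squarefree conductor if $\chi$ is a non-trivial quadratic character. Indeed, $\chi$ ramifies at some finite place, because the narrow class number is odd. At that place $\pi$ is unramified or is an unramified twist of the Steinberg representation, so $\pi\otimes\chi$ has conductor exponent at least $2$. In particular $\pi$ does not have complex multiplication, and $\rho_\pi$ is irreducible on every open subgroup.

Suppose that some divisor class has a non-zero component in $H^2(\pi)$. Divisor classes are fixed by an open subgroup of the Galois group. By Schur's lemma, $\rho_{\pi^\sigma}\cong\rho_\pi\otimes\chi$ for a character $\chi$ of finite order, and comparing determinants gives $\chi^2=1$. The conductor of $\pi^\sigma$ is squarefree, so $\chi=1$ by the claim. Hence $\pi^\sigma\cong\pi$ and the two eigenvalues are equal.
\end{proof}

By \eqref{eq:relations}, we obtain the following identities on $N^1(S)$:
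\begin{equation}\label{eq:squares}
T_{1,1}=T^2,\qquad T_{2,2}=(T^2-q)^2.
\end{equation}

\section{Bounding self-intersection numbers}

We first recall the earlier bounds, and then prove the three theorems in turn.

\subsection{Overview of known bounds}\label{sec:overview}

The results closest to ours are the following.
\begin{enumerate}[label=(\roman*)]
\item Adjunction gives $C^2\geq-K_S\cdot C-2$ on any smooth surface. When $L=K_S$, the inequality \eqref{eq:main} is stronger for all curves with $L\cdot C<L^2/\kappa$.
\item On a fixed surface, $C^2$ is bounded below in terms of the geometric genus of $C$ \cite{Miyaoka,Hao}. These bounds involve the Chern numbers of the surface, which grow with the level.
\item A Shimura surface contains only finitely many negative modular curves \cite{BHK,MT,KM}.
\item For a very general curve, $\tau(X)\leq 1+g/\lfloor\sqrt g\rfloor$ \cite{Kouv}. Nagata's conjecture implies that $\tau(X)=1+\sqrt g$ for very general curves of genus $g\geq 9$ \cite{CK}. Further nef classes on $X\times X$ are constructed in \cite{Vojta,FM}.
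\item The volume estimates of Hwang and To \cite{HT} give $\tau(X)\ll g\,e^{-r/2}$, where $r\geq 1$ is the injectivity radius of $X$. For principal congruence covers, $r$ is about $\frac23\log g$, and the bound is of order $g^{2/3}$. Bakker and Tsimerman apply estimates of this kind to $X(p)\times X(p)$ \cite{BT}. They give no power saving directly for $X_0(p)$, which has closed geodesics of bounded length.
\end{enumerate}

\subsection{A curve inside its own translates}\label{sec:stab}

Throughout this subsection $C\subset S$ is an irreducible curve that is not modular. Let $s_m$ be the multiplicity of $C$ in the divisor $T_{m,m}C$. Our goal is the following.

\begin{prop}\label{prop:mult}
Either $s_1=0$ and $s_2\leq\ell^2$, or $s_1=1$ and $s_2=0$.
\end{prop}

Let $Z$ be an irreducible analytic component of the preimage of $C$ in $\HH^2$. Since $C$ is not modular, both projections $\pr_i\colon Z\to\HH$ are non-constant. Let $H$ be the stabiliser of $Z$ in $\PSL_2(\R)^2$. It is a closed subgroup. Put $\Lambda_Z=H\cap\Lambda$. We need two lemmas, the second of which is a form of Edixhoven's monodromy argument \cite{Edix1}.

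\begin{lem}\label{lem:dense}
The quotient $\Lambda_Z\backslash Z$ has finite area, and both projections of $\Lambda_Z$ are Zariski dense in $\PSL_2(\R)$.
\end{lem}

\begin{proof}
Let $\widetilde Z$ be the normalisation of $Z$, and let $\Lambda'$ be a torsion-free subgroup of finite index in $\Lambda_Z$. Then $Y=\Lambda'\backslash\widetilde Z$ is a finite cover of $C\cap S^\circ$, so it is a Riemann surface of finite type. It is hyperbolic, because $\widetilde Z$ has a non-constant map to $\HH$. Hence its Poincar\'e metric has finite area. By the Schwarz lemma neither projection increases distances, and the first assertion follows.

Suppose that the first projection of $\Lambda_Z$ is not Zariski dense. After shrinking $\Lambda'$, we may assume that its first projection fixes a point of $\HH\cup\partial\HH$. The hyperbolic area form has a bounded primitive $\eta$ that is invariant under the stabiliser of this point. For the point $\infty$ we take $\eta=dx/y$. For an interior point we take $\eta=(\cosh r-1)\,d\theta$ in geodesic polar coordinates. Then $\pr_1^*\eta$ descends to a bounded form on $Y$. The punctures of $Y$ are surrounded by arbitrarily short loops, so Stokes' theorem gives $\int_Y\pr_1^*d\eta=0$. This forces $\pr_1$ to be constant, a contradiction. The second projection is treated in the same way.
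\end{proof}

\begin{lem}\label{lem:finite}
The index of $\Lambda_Z$ in $H$ is finite.
\end{lem}

\begin{proof}
We first show that the Lie algebra $\mathfrak h\subset\mathfrak{sl}_2(\R)\oplus\mathfrak{sl}_2(\R)$ of $H$ is zero. The curve $Z$ meets each fibre of $\HH\times\HH$ in a discrete set. Hence no non-trivial one-parameter subgroup of a single factor preserves $Z$, and both projections are injective on $\mathfrak h$. Their images are stable under the projections of $\Lambda_Z$. By Lemma~\ref{lem:dense}, either $\mathfrak h=0$ or both projections map $\mathfrak h$ isomorphically onto $\mathfrak{sl}_2(\R)$.

Assume the second case. Then $H$ acts transitively on each copy of $\HH$. Given $z\in\HH$, choose a non-zero $\xi=(\xi_1,\xi_2)\in\mathfrak h$ such that the vector field $\xi_1$ vanishes at $z$. The flow of $\xi$ preserves the discrete set $Z\cap(\{z\}\times\HH)$, so it fixes each of its points. But $\xi_2\neq0$ has at most one zero in $\HH$. Thus $\pr_1\colon Z\to\HH$ is bijective, and so is $\pr_2$. It follows that $Z$ is a single $H$-orbit, hence smooth, and is the graph of an automorphism of $\HH$. This contradicts the assumption that $C$ is not modular.

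So $H$ is discrete and acts properly discontinuously on $Z$. The action is faithful, since both projections of $Z$ are open. Therefore some non-empty open subset of $Z$ has pairwise disjoint $H$-translates. These all have the same positive area. As $\Lambda_Z\backslash Z$ has finite area, there are only finitely many cosets of $\Lambda_Z$ in $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mult}]
Let $U=H\cap\widetilde\Lambda$ and let $\Sigma=Uo\subset\mathcal V$. The stabiliser of $o$ in $U$ is $\Lambda_Z$, so $\Sigma$ is finite by Lemma~\ref{lem:finite}.

The map $\HH^2\to S^\circ$ is unramified at a general point of $Z$. Hence the pullback $\widetilde C$ of $C$ is reduced, and its components are the $\Lambda$-translates of $Z$. The pullback of $T_{m,m}C$ is the sum of the divisors $\gamma_v^{-1}\widetilde C$ over $v\in\mathcal V_{m,m}$. The term indexed by $v$ contains $Z$ exactly when $\gamma_v\in\Lambda U$, that is, when $v\in\Sigma$. Thus
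\begin{equation}\label{eq:sm}
s_m=\#(\Sigma\cap\mathcal V_{m,m}).
\end{equation}

The projection of $\Sigma$ to the $i$-th tree is a finite $U$-orbit. Its centre $c_i$ is a vertex or the midpoint of an edge, and is fixed by $U$. The orbit therefore lies on the sphere about $c_i$ of radius $r_i=d(c_i,o_i)$. Table~\ref{tab:sphere} counts the vertices of this sphere near $o_i$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Radius $r_i$ & $0$ & $1/2$ & $1$ & $\geq 3/2$\\
\midrule
Vertices at distance $1$ from $o_i$ & $0$ & $1$ & $0$ & $0$\\
Vertices at distance $2$ from $o_i$ & $0$ & $0$ & $\ell$ & $\ell-1$\\
\bottomrule
\end{tabular}
\smallskip
\caption{Spheres in the $(\ell+1)$-regular tree.}
\label{tab:sphere}
\end{table}

By \eqref{eq:sm} we always have $s_1\leq 1$ and $s_2\leq\ell^2$. If $s_1=1$, then $r_1=r_2=1/2$, and so $s_2=0$.
\end{proof}

\subsection{The main inequality}\label{sec:ineq}

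\begin{prop}\label{prop:good}
If $\ell$ is admissible, then every irreducible non-modular curve $C\subset S$ satisfies \eqref{eq:main} with $\kappa=(\ell+1)^4/(2\ell+1)$.
\end{prop}

\begin{proof}
Put $x=(L\cdot C)^2/L^2$. The operator $T$ is self-adjoint and $TL=qL$. So for any real polynomial $P$, the inequality \eqref{eq:hodge} applied to $P(T)C$ gives
\begin{equation}\label{eq:poly}
\bigl(P(T)^2C\bigr)\cdot C\leq P(q)^2x.
\end{equation}
For $m=1,2$ the divisor $E_m=T_{m,m}C-s_mC$ is effective and does not contain $C$. Hence $E_m\cdot C\geq 0$. We consider the two alternatives of Proposition~\ref{prop:mult}.

\emph{Case 1: $s_1=0$ and $s_2\leq\ell^2$.} By \eqref{eq:squares}, we have the numerical equivalence
\[ E_2+2qE_1\equiv(T^4+q^2-s_2)C. \]
Intersecting with $C$ and using \eqref{eq:poly}, we obtain
\[ 0\leq q^4x+(q^2-s_2)C^2. \]
Since $q^2-s_2\geq 2\ell+1$, this gives $C^2\geq-\kappa x$.

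\emph{Case 2: $s_1=1$ and $s_2=0$.} This time
\[ E_2+2\ell E_1\equiv\bigl((T^2-1)^2+\ell^2\bigr)C. \]
Therefore $0\leq(q^2-1)^2x+\ell^2C^2$, that is, $C^2\geq-(\ell+2)^2x$. We conclude because $(\ell+2)^2(2\ell+1)\leq(\ell+1)^4$ for $\ell\geq 2$.
\end{proof}

\begin{remark}
Let $S$ be the Hilbert modular surface of level one and prime discriminant $D\equiv1\pmod 8$. Then $\ell=2$ is admissible, and $L^2=4\zeta_F(-1)>D^{3/2}/90$ (see \cite{vdG}). Proposition~\ref{prop:good} shows that every irreducible curve on $S$ with $C^2\leq-1$ and $L\cdot C\leq D^{3/4}/39$ is a Hirzebruch--Zagier curve.
\end{remark}

\subsection{Even levels}\label{sec:even}

For classical modular curves we can work at the prime $2$ even when it divides the level.

\begin{prop}\label{prop:even}
There is an absolute constant $\kappa$ such that \eqref{eq:flat} holds for every irreducible non-modular curve on $X_0(N_1)\times X_0(N_2)$, for all squarefree $N_1$ and $N_2$.
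\end{prop}

\begin{proof}
We first reduce to the case in which both levels are even. Pull $C$ back to the levels $\mathrm{lcm}(2,N_i)$. No component of the pullback is modular. An inequality of the form
\[ \|C^\flat\|\leq c\,(L\cdot C)/\sqrt{L^2} \]
is preserved by effective sums, and its two sides scale in the same way when $C$ and $L$ are pulled back. So it is enough to prove it for the components. Hence we assume that $N_i=2M_i$. We put $x=2d_1d_2$, where $(d_1,d_2)$ is the bidegree of $C$.

On each factor, let $w$ be the Atkin--Lehner involution at $2$, and let $\delta_0$ and $\delta_1=\delta_0w$ be the degeneracy maps to $X_0(M_i)$. They have degree $3$. All homomorphisms $J_1\to J_2$ are defined over $\Q$, as in Proposition~\ref{prop:agree}. They therefore respect the decomposition by Galois orbits of newforms. This gives an orthogonal decomposition
\[ C^\flat=C_{\mathrm{old}}+C_{\mathrm{new}} \]
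into parts that are old and new at $2$. On the isotypic part of a newform of even level, $w$ acts by a sign that depends only on the Galois orbit. Hence $w\times w$ fixes $C_{\mathrm{new}}$.

\emph{The old part.} Each of the four divisors $(\delta_a\times\delta_b)_*C$ is a multiple of an irreducible non-modular curve and has bidegree $(3d_1,3d_2)$. Proposition~\ref{prop:good} with $\ell=2$ gives
\[ \|(\delta_a\times\delta_b)_*C^\flat\|^2\leq\tfrac{86}{5}\cdot 9x. \]
The operator $\delta_0^*\delta_{0*}+\delta_1^*\delta_{1*}$ vanishes on the new part of $H^1$. On the old part its eigenvalues are those of
\[ (\delta_{a*}\delta_b^*)_{a,b}=\begin{pmatrix}3&T_2\\T_2&3\end{pmatrix}, \]
and these are at least $3-2\sqrt2$ by the Weil bound. Applying this on both factors, we find
\[ (3-2\sqrt2)^2\,\|C_{\mathrm{old}}\|^2\leq\sum_{a,b}\|(\delta_a\times\delta_b)_*C^\flat\|^2\ll x. \]

\emph{The new part.} Let $R=\delta_0^*\delta_{0*}-1$. This is an effective correspondence of degree $2$. Its eigenvalues on $H^1$ are $2$ and $-1$, and it acts as $-1$ on the new part. So $R\times R$ also fixes $C_{\mathrm{new}}$.

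We claim that $C$ is not a component of both $(w\times w)C$ and $(R\times R)C$. The description in Section~\ref{sec:hecke} applies with $\ell=2$ if we replace the vertices $o_i$ by oriented edges $e_i$. The involution $w$ reverses an edge, and $R$ replaces an edge by the two others with the same origin. The group $U=H\cap\widetilde\Lambda$ again has a finite orbit by Lemma~\ref{lem:finite}, so it fixes a point of the first tree. We now argue as in the proof of \eqref{eq:sm}. If $C=(w\times w)C$, then some element of $U$ reverses $e_1$, and the fixed point must be the midpoint of $e_1$. If $C\subset(R\times R)C$, then some element of $U$ moves this midpoint. This proves the claim.

Intersecting $C$ with a translate that does not contain it, we obtain in either case
\[ 0\leq 4x+4\|C_{\mathrm{old}}\|^2-\|C_{\mathrm{new}}\|^2. \]
Thus $\|C^\flat\|^2\ll x$, with an absolute implied constant.
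\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:good} and~\ref{prop:even}.

\subsubsection{Example: levels divisible by $37$}\label{sec:example}

The curve $X_0(37)$ has genus $2$, and its hyperelliptic involution is not induced by an automorphism of $\HH$ \cite{Ogg}. The graph $\Gamma$ of this involution is therefore not modular. It has $\Gamma^2=-2$, so with $L=F_1+F_2$ we get $\|\Gamma^\flat\|=2=L\cdot\Gamma$.

Let $N$ be any squarefree multiple of $37$, and pull $\Gamma$ back to $X_0(N)\times X_0(N)$. The equality $\|\Gamma^\flat\|=(F_1+F_2)\cdot\Gamma$ persists. By the triangle inequality, some component $C$ of the pullback has $\|C^\flat\|\geq d_1+d_2$. This curve is not modular and
\[ C^2\leq 2d_1d_2-(d_1+d_2)^2\leq-2d_1d_2. \]
Hence $\kappa$ cannot be taken smaller than $1$ at any of these levels.

\subsection{The nef cone}

\begin{proof}[Proof of Theorem~\ref{thm:nef}]
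The class $D'=L+D_0/\sqrt{\kappa+1}$ is a convex combination of $L$ and $D$, so it meets every modular curve non-negatively. Let $C$ be any other irreducible curve, and let $C_0$ be its component orthogonal to $L$. Theorem~\ref{thm:main} and the assumption $D^2\geq0$ give
\[ -C_0^2\leq(\kappa+1)\frac{(L\cdot C)^2}{L^2},\qquad -D_0^2\leq L^2. \]
The pairing is negative definite on the orthogonal complement of $L$. By the Cauchy--Schwarz inequality, $|D_0\cdot C|\leq\sqrt{\kappa+1}\,(L\cdot C)$. Hence $D'\cdot C\geq0$.
\end{proof}

\subsection{The diagonal of \texorpdfstring{$X_0(p)$}{X0(p)}}

Let $X=X_0(p)$ have genus $g\geq 2$. Then $p$ is odd, $g=p/12+O(1)$, and $g\leq(p+1)/12$. Besides the fibres, the modular curves on $X\times X$ are the Hecke correspondences attached to elements of $\PGL_2(\Q)^+$. Each has bidegree $(n,n)$ for some $n\geq 1$. Only those of small degree need a separate computation.

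\begin{lem}\label{lem:fixed}
Let $C\neq\Delta$ be a modular curve of bidegree $(n,n)$ with $1\leq n<g$. Then
\[ \Delta\cdot C\ll n\sqrt p\,\log p. \]
\end{lem}

\begin{proof}
The Iwahori double cosets at $p$ have degree a power of $p$, and only those of $1$ and $w_p$ have degree $1$. Since $n<p$, there is an integer $m$ prime to $p$ such that $C$ is either the correspondence $C_m$ of cyclic $m$-isogenies, with $m>1$, or the composite $w_pC_m$. In both cases
\[ n=m\prod_{r\mid m}(1+1/r), \]
where $r$ runs over primes. In particular $4m<p$, and the sum of the divisors of $m$ is $O(n)$.

We add up the contributions of the branches of $C$. A branch meeting $\Delta$ at a cusp has the form $u\mapsto(u^{e},\zeta u^{e'})$, with $\zeta$ a root of unity. It is not the diagonal, so it contributes $\min(e,e')\leq e$. As $X$ has two cusps, these branches contribute at most $2n$ in total.

Any other branch meeting $\Delta$ comes from the graph of a rotation of $\HH$ near its centre. In a suitable local coordinate on $X$ it has the form $u\mapsto(u,\zeta u)$ with $\zeta\neq1$, so it contributes $1$. The number of these branches is at most the number of triples $(E,A,\alpha)$, where $A\subset E$ is a subgroup of order $p$ and $\alpha\notin\Z$ is an endomorphism of the elliptic curve $E$ of the kind described below. Write $\mathrm H$ for the Hurwitz class number. There are $O(\mathrm H(4k-t^2))$ pairs $(E,\alpha)$ in which $\alpha$ has degree $k$ and trace $t$.

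If $C=C_m$, then $\alpha$ has degree $m$ and $\alpha(A)=A$. Since $0<4m-t^2<p$, the action of $\alpha$ on $E[p]$ is not scalar, and there are at most two choices of $A$. By the Kronecker--Hurwitz class number relation, the number of triples is
\[ \ll\sum_{t^2<4m}\mathrm H(4m-t^2)\ll n. \]

If $C=w_pC_m$, then $\alpha$ has degree $mp$, and $A$ is both its kernel and its image on $E[p]$. Thus $\alpha$ determines $A$ and $p\mid t$. As $t^2<4mp<p^2$, we have $t=0$. The bound $h(-k)\ll\sqrt k\,\log k$ shows that the number of triples is
\[ \ll \mathrm H(4mp)\ll\sqrt{mp}\,\log p\sum_{f\leq2\sqrt m}\frac1f\ll n\sqrt p\,\log p. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
We have $\Delta=F_1+F_2+\Delta^\flat$ and $\|\Delta^\flat\|^2=2g$. A nef class $a(F_1+F_2)-\Delta$ has $a\geq1$ and square $2(a-1)^2-2g\geq0$, which gives the lower bound.

For the upper bound we must show that
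\[ \Delta\cdot C\ll(d_1+d_2)\sqrt g\,\log g \]
for every irreducible curve $C$ of bidegree $(d_1,d_2)$. This is clear for fibres and for $\Delta$, and Lemma~\ref{lem:fixed} covers the other modular curves of bidegree $(n,n)$ with $n<g$.

We claim that all the remaining curves satisfy
\begin{equation}\label{eq:last}
\|C^\flat\|^2\leq\tfrac{172}{5}\,d_1d_2.
\end{equation}
For non-modular curves this is Theorem~\ref{thm:main} with $\ell=2$. If $C$ has bidegree $(n,n)$ with $n\geq g$, then adjunction and the Riemann--Hurwitz formula give
\[ C^2+2n(2g-2)=2p_a(C)-2\geq n(2g-2). \]
Hence $\|C^\flat\|^2\leq2n^2+2gn\leq4n^2$, and the claim follows.

By \eqref{eq:last} and the Cauchy--Schwarz inequality,
\[ \Delta\cdot C\leq d_1+d_2+\sqrt{2g}\,\|C^\flat\|\leq(d_1+d_2)\Bigl(1+\sqrt{86g/5}\Bigr). \qedhere \]
\end{proof}

\begin{remark}
The logarithm in Theorem~\ref{thm:tau} comes only from the class numbers in Lemma~\ref{lem:fixed}. Some such term is unavoidable. The involution $w_p$ has at least $h(-4p)$ fixed points, so $\tau(X_0(p))\geq h(-4p)/2$.
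\end{remark}

\begin{thebibliography}{99}

\bibitem{BT} B.~Bakker and J.~Tsimerman, \emph{$p$-torsion monodromy representations of elliptic curves over geometric function fields}, Ann. of Math. 184 (2016), 709--744.

\bibitem{BHK} T.~Bauer, B.~Harbourne, A.~L. Knutsen, A.~K\"uronya, S.~M\"uller-Stach, X.~Roulleau and T.~Szemberg, \emph{Negative curves on algebraic surfaces}, Duke Math. J. 162 (2013), 1877--1894.

\bibitem{BL} J.-L. Brylinski and J.-P. Labesse, \emph{Cohomologie d'intersection et fonctions $L$ de certaines vari\'et\'es de Shimura}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 361--412.

\bibitem{CK} C.~Ciliberto and A.~Kouvidakis, \emph{On the symmetric product of a curve with general moduli}, Geom. Dedicata 78 (1999), 327--343.

\bibitem{CU} L.~Clozel and E.~Ullmo, \emph{Correspondances modulaires et mesures invariantes}, J. Reine Angew. Math. 558 (2003), 47--83.

\bibitem{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

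\bibitem{Edix1} B.~Edixhoven, \emph{Special points on the product of two modular curves}, Compositio Math. 114 (1998), 315--328.

\bibitem{Edix2} B.~Edixhoven, \emph{On the Andr\'e--Oort conjecture for Hilbert modular surfaces}, in Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001, 133--155.

\bibitem{FM} M.~Fulger and T.~Murayama, \emph{New constructions of nef classes on self-products of curves}, Math. Z. 302 (2022).

\bibitem{vdG} G.~van der Geer, \emph{Hilbert modular surfaces}, Springer, 1988.

\bibitem{Hao} F.~Hao, \emph{Weak bounded negativity conjecture}, Proc. Amer. Math. Soc. 147 (2019), 3233--3238.

\bibitem{HLR} G.~Harder, R.~P. Langlands and M.~Rapoport, \emph{Algebraische Zyklen auf Hilbert-Blumenthal-Fl\"achen}, J. Reine Angew. Math. 366 (1986), 53--120.

\bibitem{HT} J.-M. Hwang and W.-K. To, \emph{Injectivity radius and gonality of a compact Riemann surface}, Amer. J. Math. 134 (2012), 259--283.

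\bibitem{Kouv} A.~Kouvidakis, \emph{Divisors on symmetric products of curves}, Trans. Amer. Math. Soc. 337 (1993), 117--128.

\bibitem{KM} V.~Koziarz and J.~Maubon, \emph{On the equidistribution of totally geodesic submanifolds in compact locally symmetric spaces and application to boundedness results for negative curves and exceptional divisors}, preprint, 2014.

\bibitem{Langlands} R.~P. Langlands, \emph{On the zeta functions of some simple Shimura varieties}, Canad. J. Math. 31 (1979), 1121--1216.

\bibitem{Miyaoka} Y.~Miyaoka, \emph{The orbibundle Miyaoka--Yau--Sakai inequality and an effective Bogomolov--McQuillan theorem}, Publ. Res. Inst. Math. Sci. 44 (2008), 403--417.

\bibitem{MT} M.~M\"oller and D.~Toledo, \emph{Bounded negativity of self-intersection numbers of Shimura curves in Shimura surfaces}, Algebra Number Theory 9 (2015), 897--912.

\bibitem{Mumford} D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.

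\bibitem{Ogg} A.~P. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France 102 (1974), 449--462.

\bibitem{Ribet} K.~A. Ribet, \emph{Endomorphisms of semi-stable abelian varieties over number fields}, Ann. of Math. 101 (1975), 555--562.

\bibitem{Sakai} F.~Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. 51 (1984), 877--887.

\bibitem{Vojta} P.~Vojta, \emph{Mordell's conjecture over function fields}, Invent. Math. 98 (1989), 115--138.

\end{thebibliography}

\end{document}
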